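\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Alg}{\overline{\CC(x)}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\title[Common solutions of non-linear $q$-difference equations]{Common Power
Series Solutions of Two Non-Linear $q$-Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Puiseux series which satisfies polynomial $q$-difference equations, of
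arbitrary orders and degrees, for two multiplicatively independent values of
$q$, not both algebraic, is an algebraic function. We prove this, show that the
condition on the two values is necessary, and deduce that the fields of
solutions are linearly disjoint. For independent algebraic values, not both of
modulus one, we show that common power series solutions converge, have a
finitely valued continuation to the plane, and are algebraic if their
coefficients are integers.
\end{abstract}
\maketitle

\section{Introduction}

A power series which satisfies functional equations for two unrelated operators
is expected to be of a very simple kind. For linear equations with polynomial
coefficients this expectation has been confirmed many times. Ramis \cite{Ramis}
did so for a differential and a $q$-difference equation, and B\'ezivin and
Boutabaa \cite{BB} for two $q$-difference equations. Sch\"afke and Singer
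\cite{SS} gave a more general and unified treatment. Adamczewski, Dreyfus,
Hardouin and Wibmer \cite{ADHW} went on to prove algebraic independence; their
method is the Galois theory of linear difference equations, so that one of the
two equations has to be linear. Here we deal with two $q$-difference equations,
both of them non-linear.

Our starting point is the work of Cano and Fortuny Ayuso \cite{CF} on the nature
of the solutions of one such equation. They reduce it to a \emph{solved form},
from which they obtain finiteness properties of the exponents and $q$-Gevrey
bounds for the coefficients (see also Zhang \cite{Zhang}). A single equation
leaves much freedom: its solutions may diverge, and the convergent ones may have
Riemann surfaces with infinitely many sheets \cite{Meng}. We show that a second
equation removes this freedom.

Let $\cA_q$ be the field of those Puiseux series which satisfy some non-trivial
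polynomial equation $P(x,y(x),y(qx),\dots,y(q^nx))=0$. Our main result
(Theorem~\ref{th:main}) is that $\cA_{q_1}\cap\cA_{q_2}$ is the field of
algebraic functions \emph{if and only if} $q_1$ and $q_2$ are multiplicatively
independent and not both algebraic. Nothing is assumed about the orders, the
degrees or the singularities of the equations, which may be implicit, and
$|q_i|=1$ is allowed. We then prove that any number of fields $\cA_{q_i}$ are
linearly disjoint over the algebraic functions as soon as each pair of the $q_i$
satisfies that condition (Theorem~\ref{th:disjoint}).

When $q_1$ and $q_2$ are both algebraic there are transcendental common
solutions, such as $e^x$. If the $q_i$ are independent and not both of modulus
one, we prove that every common power series solution converges and is algebraic
over the meromorphic functions of finite order on $\CC$
(Theorem~\ref{th:continuation}), and that it is an algebraic function if its
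coefficients are integers (Theorem~\ref{th:integer}). For instance, a
transcendental series in $\ZZ[[x]]$ cannot satisfy polynomial equations for both
$q=2$ and $q=3$. We do not classify the transcendental common solutions for
algebraic $q_1,q_2$, nor do we treat differential equations.

The earlier results we know in which neither equation is linear require an
explicit equation of order one. Ritt's theorem on commuting rational functions
\cite{Ritt}, and its refinement by Pakovich \cite{Pakovich}, concern two
equations $y(q_ix)=R_i(y(x))$ with $R_i$ rational. Medvedev, Nguyen and Scanlon
\cite{MNS} study Mahler equations, one of which has the form $y(x^p)=R(y(x))$
with $R$ a polynomial. These works use the theory of composition of functions of
one variable, which is not available for higher orders.

Several of our tools are borrowed. Combining a place at which $|q|\neq1$ with
the Borel--Dwork criterion is a familiar device for linear equations; see Di
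Vizio \cite{DV}. We control denominators with Maurin's theorem on unlikely
intersections \cite{Maurin,BMZ}. The main difficulty, which is absent in the
linear case, is that solutions ramify. We overcome it by means of Willis' tidy
subgroups \cite{Willis}, whose connection with difference fields was found by
Chatzidakis and Hrushovski \cite{CH}.

The last section follows the constructions on an example and shows that the
hypothesis on the moduli in Theorem~\ref{th:continuation} is needed.

\section{The field generated by a solution}

Let $\cP=\bigcup_{e\geq1}\CC((x^{1/e}))$ be the field of Puiseux series. It is
algebraically closed, and $\Alg$ will denote the algebraic closure of $\CC(x)$
in it. Given $q\in\CC^*$ and a value of $\log q$, let $\sigma_q$ be the
automorphism $\sum c_\mu x^\mu\mapsto\sum q^\mu c_\mu x^\mu$ of $\cP$. These
automorphisms commute with each other. When $q$ is understood we write
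$\sigma=\sigma_q$ and, for $P\in\CC[x,Y_0,\dots,Y_n]$,
\[
  P[y]=P(x,y,\sigma y,\dots,\sigma^ny).
\]
Two numbers $q_1,q_2\in\CC^*$ are \emph{multiplicatively independent} if
$q_1^aq_2^b\neq1$ for all $(a,b)\in\ZZ^2\setminus\{0\}$.

\subsection{Minimal equations}\label{sub:minimal}

\begin{definition}
A series $y\in\cP$ is \emph{$q$-algebraic} if $P[y]=0$ for some non-zero
polynomial $P$. The set of these series is denoted $\cA_q$. If the order $n$ is
as small as possible and $P$ is irreducible, we call $P$ the \emph{minimal
equation} of $y$.
\end{definition}

Let $P$ be the minimal equation of $y$. Any $n$ consecutive terms of the
sequence $(\sigma^jy)_{j\in\ZZ}$ are algebraically independent over $\CC(x)$.
Hence $P$ is unique up to a constant factor, it involves both $Y_0$ and $Y_n$,
and $\frac{\partial P}{\partial Y_n}[y]\neq0$. Using the equation in both
directions we get, for all $i,j\in\ZZ$, that
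\begin{equation}\label{eq:window}
  \sigma^iy\ \text{ is algebraic over }\
  \CC(x)(\sigma^jy,\dots,\sigma^{j+n-1}y).
\end{equation}
Thus $y\in\cA_q$ if and only if the $\sigma^jy$ generate a field of finite
transcendence degree over $\CC(x)$. It follows that $\cA_q$ is an algebraically
closed field containing $\Alg$, and that $\sigma_p(\cA_q)=\cA_q$ for all $p$. It
also follows that $\cA_q$ does not change when $\sigma$ is replaced by a
non-zero power. So it does not depend on the value of $\log q$, and
$\cA_{q^k}=\cA_q$ for $k\neq0$.

Let $K\subseteq\CC$ be a field with $q\in K$ and $y\in K((x))$. As $K((x))$ and
$\CC$ are linearly disjoint over $K$, the minimal equation can be taken with
coefficients in $K$, and \eqref{eq:window} holds with $K$ instead of $\CC$.

\subsection{Outline of the method}

Let $y$ be a common solution for $q_1$ and $q_2$, with $q_1$ transcendental. Its
coefficients can be regarded as functions on an algebraic curve on which $q_1$
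is not constant. A pole of one of them forces a resonance in both equations, and
this happens at finitely many points only. Now take a point $v$ at which $q_1$
has a zero or a pole. The first equation continues $y$ to $v$-adic discs of any
radius, as a finitely valued function whose number of values might grow with the
radius. Some product $\gamma=q_1^aq_2^b\neq1$ is a unit at $v$, so that
$\sigma_\gamma$ is a rotation of infinite order of those discs. We replace $y$
by generators of a suitable field $L$, over which $y$ is algebraic, chosen so
that their branch points must be periodic under the rotation. These generators
are then single valued, and the product formula shows that they are rational.

\subsection{Solved form}

The following is the reduction to solved form of \cite[Sections 3.1 and
4.1]{CF}, in the case we need. We recall the computation because it will be used
again.

\begin{lemma}\label{le:solved}
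Assume that $q$ is not a root of unity, and let $y=\sum c_mx^m\in\CC[[x]]$ have
minimal equation $P$, of order $n$. For every large enough $N$, the series
$z=\sum_{m\geq1}z_mx^m$ with $z_m=c_{N+m}$ satisfies
\begin{equation}\label{eq:rec}
  \Psi(q^m)\,z_m=\Coeff(x\,G[z];x^m),\qquad \Psi(q^m)\neq0,\qquad m\geq1,
\end{equation}
for some $\Psi\in k[T]$ and $G\in k[x,Y_0,\dots,Y_n]$, where $k$ is the field
generated by $q,c_0,\dots,c_N$ and the coefficients of $P$. In particular,
$y\in k[[x]]$.
\end{lemma}

\begin{proof}
Write $y=y_N+x^Nz$ and $P_j=\partial P/\partial Y_j$. By Taylor's formula there
is a polynomial $R$ over $k$ such that
\begin{equation}\label{eq:taylor}
  0=P[y_N]+x^N\sum_{j=0}^nq^{jN}P_j[y_N]\,\sigma^jz+x^{2N}R[z],
\end{equation}
and $P_j[y_N]\equiv P_j[y]$ modulo $x^{N+1}$. Let $l$ be the least order of the
series $P_j[y]$, and let $\Psi_0(T)=\sum_j\Coeff(P_j[y];x^l)\,T^j\neq0$. Take
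$N>l$ so large that $\Psi_0(q^i)\neq0$ for all $i>N$, and put
$\Psi(T)=\Psi_0(q^NT)$. As $\ord z\geq1$, equation \eqref{eq:taylor} shows that
$x^{N+l+1}$ divides $P[y_N]$. Dividing by $x^{N+l}$ we obtain
$\Psi(\sigma)z=xG[z]$, which is \eqref{eq:rec}. The right hand side of
\eqref{eq:rec} only involves $z_1,\dots,z_{m-1}$, whence the last assertion.
\end{proof}

\subsection{Convex subfields}\label{sub:convex}

Let $q_1,q_2$ be multiplicatively independent and let $\Gamma\simeq\ZZ^2$ be the
group they generate. For $\gamma=q_1^aq_2^b$ we take
$\sigma_\gamma=\sigma_{q_1}^a\sigma_{q_2}^b$. Let $K\subseteq\CC$ be a field
containing $q_1$ and $q_2$, let $y\in K[[x]]$ belong to
$\cA_{q_1}\cap\cA_{q_2}$, and set
\[
  F=K(x)(\sigma_\gamma y:\gamma\in\Gamma)\subseteq K((x)).
\]
If $n_1,n_2$ are the orders of the two minimal equations, then \eqref{eq:window}
shows that $F$ is algebraic over the field generated over $K(x)$ by the
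$\sigma_{q_1}^i\sigma_{q_2}^jy$ with $0\leq i<n_1$ and $0\leq j<n_2$. Hence $F$
has finite transcendence degree $d$ over $K(x)$. Therefore \emph{each element of
$F$ is $\gamma$-algebraic, of order at most $d$, for every $\gamma\in\Gamma$}.
The notations $\Gamma$, $F$ and $d$ are kept throughout the paper.

\begin{definition}
A field $L$ with $K(x)\subseteq L\subseteq F$ is \emph{convex} if it is finitely
generated over $K(x)$, the extension $F/L$ is algebraic, and
\[
  L\subseteq\sigma_\gamma(L)\cdot\sigma_\gamma^{-1}(L)
  \qquad\text{for all }\gamma\in\Gamma,
\]
where the product denotes the compositum.
\end{definition}

\begin{proposition}\label{pr:convex}
The field $F$ has a convex subfield.
\end{proposition}

For one automorphism, the statement and the translation into group theory used
below are in \cite{CH}. We need three results of Willis. Let $\cG$ be a totally
disconnected locally compact group. A compact open subgroup $U$ is \emph{tidy}
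for a topological automorphism $\alpha$ of $\cG$ if it minimizes the index
$[\alpha(U):\alpha(U)\cap U]$ among compact open subgroups.
\begin{enumerate}
\item[(W1)] For any finitely generated abelian group of automorphisms of $\cG$,
some compact open subgroup is tidy for all its elements
\cite[Section~5]{Willis}.
\item[(W2)] Let $V$ be tidy for $\alpha$, let $H$ be a compact subgroup with
$\alpha(H)=H$, and let $V''=\{g\in V:hgh^{-1}\in VH\text{ for all }h\in H\}$.
Then $V''H$ is a compact open subgroup, tidy for $\alpha$
\cite[Theorem~3.3]{Willis}.
\item[(W3)] If $U$ is tidy for $\alpha$, then
$\alpha(U)\cap\alpha^{-1}(U)\subseteq U$ \cite[Lemma~2.6]{Willis}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{pr:convex}]
Let $E$ be the algebraic closure of $F$ in $\cP$, and let $\cG=\Aut(E/K(x))$
with the topology of pointwise convergence on the discrete set $E$. Since $d$ is
finite, a basis of neighbourhoods of the identity is given by the profinite
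groups $\Gal(E/L_0)$, with $L_0$ finitely generated over $K(x)$ and $E/L_0$
algebraic. So $\cG$ is totally disconnected and locally compact. Each
$\sigma_\gamma$ preserves $K(x)$, $F$ and $E$. Hence $\Gamma$ acts on $\cG$ by
the topological automorphisms
$\alpha_\gamma(g)=\sigma_\gamma g\sigma_\gamma^{-1}$, which preserve the compact
subgroup $H=\Gal(E/F)$.

Take $V$ as in (W1). The group $U=V''H$ of (W2) does not depend on the
automorphism, so it is tidy for all the $\alpha_\gamma$. Let $L$ be its fixed
field. As $U\supseteq H$, we have $L\subseteq F$. As $U$ is open, $L$ is
contained in some $L_0$ and is therefore finitely generated. As $U$ is compact,
its orbits in $E$ are finite, so that $E/L$ is a Galois extension with group
$U$. The subgroup fixing $\sigma_\gamma(L)\cdot\sigma_\gamma^{-1}(L)$ is
$\alpha_\gamma(U)\cap\alpha_\gamma^{-1}(U)$, and (W3) gives the required
inclusion.
\end{proof}

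Convexity will be used to locate branch points. Let $M$ be a field with a
discrete valuation of residue characteristic zero. A finite extension of $M$ is
\emph{unramified} if all the extensions of the valuation have ramification index
one. Recall that this property passes to subextensions and to composita, and is
preserved by extension of the valued base field.

\subsection{Globally bounded series}

Let $K$ be either a number field or a function field in one variable over an
algebraically closed field. Its places $v$ satisfy a product formula
$\sum_v\lambda_v\log|a|_v=0$ for $a\in K^*$, with weights $\lambda_v>0$. We
denote the completions by $K_v$.

\begin{definition}
A series $f=\sum f_mx^m\in K((x))$ is \emph{globally bounded} if it has positive
radius of convergence at every place and, for all but finitely many $v$, one has
$|f_m|_v\leq1$ for all $m$.
\end{definition}

These series form a field which contains $K(x)$ and is stable under
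$x\mapsto\gamma x$ for $\gamma\in K^*$. We shall use the classical criterion of
Borel and Dwork \cite{Dwork}, whose proof we recall in order to cover function
fields.

\begin{lemma}\label{le:BD}
Let $f$ be globally bounded. Assume that there is a place $v$ such that, for
every $\rho>1$, there is a non-zero $A\in\overline{K_v}[x]$ for which $Af$ has
radius of convergence greater than $\rho$ at $v$. Then $f\in K(x)$.
\end{lemma}

\begin{proof}
We may assume that $f\in K[[x]]$ and $A(0)=1$. Choose numbers $B_w\geq1$, almost
all equal to $1$, with $|f_m|_w\leq B_w^{m+1}$, and set
$b=\sum_w\lambda_w\log B_w$. Expanding the Hankel determinant
$\Delta_n=\det(f_{i+j})_{0\leq i,j\leq n}$ we get
\[
  \sum_{w\neq v}\lambda_w\log|\Delta_n|_w\leq b\,n^2+o(n^2).
\]
Fix $\rho$ with $\lambda_v\log\rho>b$, and write $Af=\sum g_mx^m$. For
$j\geq\deg A$, column operations replace the entries $f_{i+j}$ by $g_{i+j}$,
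and $|g_{i+j}|_v=O(\rho^{-i-j})$. Hence
$\log|\Delta_n|_v\leq-n^2\log\rho+o(n^2)$. By the product formula, $\Delta_n=0$
for all large $n$, and $f$ is rational by Kronecker's criterion.
\end{proof}

\section{Algebraicity properties}

Our aim in this section is to establish the two main results.

\begin{theorem}\label{th:main}
Let $q_1,q_2\in\CC^*$. Then $\cA_{q_1}\cap\cA_{q_2}=\Alg$ if and only if $q_1$
and $q_2$ are multiplicatively independent and at least one of them is
transcendental.
\end{theorem}

\begin{theorem}\label{th:disjoint}
Let $q$ be transcendental, and let each of $p_1,\dots,p_r\in\CC^*$ be
multiplicatively independent from $q$. Then $\cA_q$ and the compositum
$\cA_{p_1}\cdots\cA_{p_r}$ are linearly disjoint over $\Alg$.

In particular, if $q_1,\dots,q_r$ are pairwise multiplicatively independent and
at most one of them is algebraic, then $\cA_{q_1},\dots,\cA_{q_r}$ are linearly
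disjoint over $\Alg$, and any series $y_i\in\cA_{q_i}\setminus\Alg$,
$1\leq i\leq r$, are algebraically independent over $\CC(x)$.
\end{theorem}

Let us see first that the conditions in Theorem~\ref{th:main} are necessary. If
$q$ is a root of a non-zero polynomial $\sum a_jT^j\in\ZZ[T]$, then
$\prod(\sigma^je^x)^{a_j}=1$. So $e^x\in\cA_q$ for every algebraic $q$. If $q_1$
is transcendental and $q_1^a=q_2^b$ with $(a,b)\neq(0,0)$, then $b\neq0$, and
either $\cA_{q_2}=\cA_{q_1}$ or $\cA_{q_2}=\cP$. In both cases the intersection
contains the solution $\sum q_1^{m(m-1)/2}x^m$ of $y=1+x\,\sigma_{q_1}y$. This
series is not algebraic, because an automorphism of $\CC$ sending $q_1$ to $\pi$
makes it divergent.

\subsection{Reduction to a function field}

From here to the end of the proof of Theorem~\ref{th:main}, $q_1$ is
transcendental, $q_2$ is multiplicatively independent from it, and
$y\in\cA_{q_1}\cap\cA_{q_2}$. Taking $x^{1/e}$ as the variable replaces $q_i$ by
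$q_i^{1/e}$ and preserves these hypotheses. After multiplying by a power of the
variable, we may thus assume that $y=\sum c_mx^m\in\CC[[x]]$.

Apply Lemma~\ref{le:solved} to $q_1$ and to $q_2$ with the same $N$. We obtain
two recurrences \eqref{eq:rec} for the same series $z$, given by pairs
$(\Psi_1,G_1)$ and $(\Psi_2,G_2)$. Let $k\subseteq\CC$ be a finitely generated
field containing $q_1$, $q_2$, the coefficients of $y$, $\Psi_i$ and $G_i$, and
the roots of the $\Psi_i$. Complete $q_1$ to a transcendence basis
$q_1,\tau_1,\dots,\tau_h$ of $k$ over $\QQ$, and let $\kappa$ be the algebraic
closure of $\QQ(\tau_1,\dots,\tau_h)$ in $\CC$. Then $K=\kappa k$ is the
function field of a smooth projective curve over $\kappa$, on which $q_1$ is not
constant. We identify the points of this curve with the valuations
$v\colon K^*\to\ZZ$, and set $|a|_v=\exp(-v(a))$. The field $F$ is formed with
this $K$.

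Since $\Gamma$ has rank two, we have the following simple fact:
\begin{equation}\label{eq:unit}
  \text{for every $v$ there is $\gamma\in\Gamma$, of infinite order, with }
  v(\gamma)=0.
\end{equation}

\subsection{The poles of the coefficients}

The next result was proved by Maurin \cite{Maurin} over $\overline{\QQ}$ and
extended to $\CC$ by Bombieri, Masser and Zannier \cite{BMZ}.

\begin{theorem*}
Let $\mathcal{X}\subseteq(\CC^*)^r$ be an irreducible algebraic curve which is
not contained in a proper algebraic subgroup. Only finitely many points
$u\in\mathcal{X}$ satisfy two relations $u^a=u^b=1$ with $a,b\in\ZZ^r$ linearly
independent.
\end{theorem*}

\begin{proposition}\label{pr:bounded}
All the elements of $F$ are globally bounded over $K$.
\end{proposition}

\begin{proof}
It is enough to prove this for $y$. We begin with the convergence at a given
place $v$. Take $\gamma$ as in \eqref{eq:unit}. There is a constant $C_0$ such
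that $v(\gamma^j-1)\leq C_0$ for all $j\neq0$. Indeed, if the residue of
$\gamma$ is not a root of unity, these valuations vanish. If it has order $e$,
they are equal to $0$ or to $v(\gamma^e-1)$, because the residue characteristic
is zero. Extend $v$ to $\overline K$. For each $\alpha\in\overline K$, it
follows that $v(\gamma^m-\alpha)>C_0$ for at most one $m$.

As $y$ is $\gamma$-algebraic, Lemma~\ref{le:solved} gives a recurrence
$\Psi(\gamma^m)z'_m=\Coeff(xG[z'];x^m)$ over $K$ for a tail $z'$ of $y$. By the
previous paragraph, $v(\Psi(\gamma^m))\leq C_1$ for all $m\geq1$ and some
$C_1\geq0$. Let $-C_2\leq0$ be a lower bound for the valuations of the
coefficients of $G$. The right hand side of the recurrence is a sum of terms,
each of which is the product of a coefficient of $G$, a power of $\gamma$ and a
monomial $z'_{m_1}\cdots z'_{m_j}$ with $m_1+\dots+m_j\leq m-1$. By induction,
$v(z'_m)\geq-(C_1+C_2)m$. So $y$ converges at $v$.

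We turn to integrality. Let $S$ be a finite set of places outside which $q_1$,
$q_2$, the leading coefficients of the $\Psi_i$ and their non-zero roots are
units, and $c_0,\dots,c_N$ and the coefficients of the $G_i$ are integral.
Assume that $v\notin S$ and that $y$ is not integral at $v$. Let $m$ be the
least index with $v(z_m)<0$. For this $m$ the right hand sides of both
recurrences are integral, so that $v(\Psi_i(q_i^m))>0$ for $i=1,2$. Hence there
are non-zero roots $\alpha$ of $\Psi_1$ and $\beta$ of $\Psi_2$ such that
\begin{equation}\label{eq:resonance}
  q_1^m/\alpha\quad\text{and}\quad q_2^m/\beta
  \quad\text{both take the value $1$ at $v$.}
\end{equation}
Fix $\alpha$ and $\beta$. We have to show that only finitely many $v\notin S$
satisfy \eqref{eq:resonance} for some $m\geq1$. Each single $m$ contributes
finitely many, since $q_1^m\neq\alpha$.

Let $\Lambda\subseteq K^*$ be the group generated by $q_1,q_2,\alpha,\beta$, let
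$e$ be the order of its torsion subgroup, and let $u_1,\dots,u_r\in\Lambda$ give
a basis of $\Lambda$ modulo torsion. Denote by $[\,\cdot\,]$ the class in
$\Lambda\otimes\QQ$. The exterior product
\[
  \bigl(m[q_1]-[\alpha]\bigr)\wedge\bigl(m[q_2]-[\beta]\bigr)
\]
is a quadratic polynomial in $m$ with leading coefficient
$[q_1]\wedge[q_2]\neq0$. Thus, except for at most two values of $m$, the
functions $(q_1^m/\alpha)^e$ and $(q_2^m/\beta)^e$ are monomials in the $u_i$
with linearly independent exponents. The map $v\mapsto(u_1(v),\dots,u_r(v))$ is
defined outside $S$. It is not constant, since $q_1$ is not, so its fibres are
finite. The Zariski closure of its image in $(\CC^*)^r$ is an irreducible curve,
which lies in no proper algebraic subgroup because the $u_i$ are
multiplicatively independent. The theorem quoted above finishes the proof.
\end{proof}

\subsection{Absence of ramification}

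Fix a place $v$ with $v(q_1)\neq0$ and write $K_v=\kappa((t))$. The group
$\Gamma$ acts on $K_v((x))$, which contains $F$. For $s\in\ZZ$, let
\[
  R_s=\Bigl\{\sum_{m\geq0}f_mx^m\in K_v[[x]]:v(f_m)\geq sm\Bigr\}
     =\kappa[[t,t^sx]],
\]
and let $M_s\subseteq K_v((x))$ be its field of fractions. Its elements are
meromorphic functions on the disc $|x|_v<\exp(s)$. One has
\[
  K_v(x)\subseteq M_{s+1}\subseteq M_s,\qquad
  \sigma_\gamma(M_s)=M_{s+v(\gamma)}.
\]

\begin{proposition}\label{pr:unramified}
If $L$ is a convex subfield of $F$, then $L\subseteq M_s$ for all $s$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:bounded}, $y\in M_{s_0}$ for some $s_0$. Given $s$, we
have $\sigma_{q_1}^jy\in M_s$ whenever $j\,v(q_1)\geq s-s_0$. By
\eqref{eq:window}, $y$ is algebraic over $M_s$. As this holds for all $s$, it
holds for each $\sigma_\gamma y$ too. Therefore $LM_s$ is a finite extension of
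$M_s$.

Fix $s$, and write $X=t^sx$, $R=\kappa[[t,X]]$, $M=M_s$ and $L'=LM$. Let
$\Sigma$ be the set of primes of height one of $R$ at which $L'/M$ ramifies. It
is finite, because these primes divide the discriminant of an integral primitive
element. Take $\gamma$ as in \eqref{eq:unit} and put $\sigma=\sigma_\gamma$.
This is an automorphism of $R$, which fixes $\kappa[[t]]$ and sends $X$ to
$\gamma X$. The extension $\sigma^j(L')/M$ ramifies exactly at
$\sigma^j(\Sigma)$. By convexity,
$L'\subseteq\sigma^j(L')\cdot\sigma^{-j}(L')$, so that
\[
  \Sigma\subseteq\sigma^j(\Sigma)\cup\sigma^{-j}(\Sigma)
  \qquad\text{for all }j\geq1.
\]
Hence, if $\mathfrak p\in\Sigma$, then $\sigma^j(\mathfrak p)\in\Sigma$ for
infinitely many $j\in\ZZ$. As $\Sigma$ is finite,
$\sigma^k(\mathfrak p)=\mathfrak p$ for some $k\geq1$.

Assume that $\mathfrak p\neq(t)$. By Weierstrass' preparation theorem,
$\mathfrak p$ is generated by a unique distinguished polynomial
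$W\in\kappa[[t]][X]$, say of degree $\delta$. Uniqueness gives
$W(\gamma^kX)=\gamma^{k\delta}W(X)$. Since $\gamma$ has infinite order,
$W=X^\delta$. We have proved that $\Sigma\subseteq\{(t),(X)\}$.

By Abhyankar's lemma \cite[Exp.~XIII, \S5]{SGA}, if $\kappa$ is algebraically
closed of characteristic zero, a finite extension of the field of fractions $M$
of $\kappa[[t,X]]$ which is unramified outside $tX=0$ embeds over $M$ in
$M(t^{1/e},X^{1/e})$ for some $e$. By Kummer theory, $L'$ is then generated over
$M$ by elements $w$ with $w^e=t^aX^b$. But $w\in\kappa((t))((X))$. Its order in
$X$ shows that $e$ divides $b$, and the valuation of its leading coefficient
shows that $e$ divides $a$. So $w\in M$, and $L'=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Only sufficiency remains. Let $L$ be a convex subfield of $F$ and let $f\in L$.
By Proposition~\ref{pr:bounded}, $f$ is globally bounded. By
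Proposition~\ref{pr:unramified}, for each $s$ it is a quotient of two elements
of $R_s$. The denominator is the product of a power $t^a$, a unit and a non-zero
polynomial $A\in K_v[x]$. Thus $Af\in t^{-a}R_s$ has radius of convergence at
least $\exp(s)$ at $v$, and Lemma~\ref{le:BD} gives $f\in K(x)$. Hence $L=K(x)$.
Since $F/L$ is algebraic, $y$ is an algebraic function.
\end{proof}

Here is a consequence in dynamics, valid in any dimension.

\begin{corollary}
Let $\varphi_1,\varphi_2$ be rational self-maps of $\CC^n$ which are regular at
the origin and fix it. Let $\mathcal C$ be a smooth formal curve through the
origin, invariant under both. Assume that their restrictions to $\mathcal C$
commute, and have non-zero multipliers $q_1,q_2$ which are multiplicatively
independent and not both algebraic. Then $\mathcal C$ is a branch of an
algebraic curve.
\end{corollary}

\begin{proof}
As $q_1$ is not a root of unity, the restriction of $\varphi_1$ is linear in
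some formal coordinate, and then so is that of $\varphi_2$. Thus $\mathcal C$
has a parametrization $\Phi$ with $\Phi(q_ix)=\varphi_i(\Phi(x))$. The finitely
generated field $\CC(x,\Phi)$ contains the components of $\Phi(q_i^jx)$ for all
$j\geq0$. So the components of $\Phi$ belong to $\cA_{q_1}\cap\cA_{q_2}=\Alg$.
\end{proof}

\subsection{Linear disjointness}

The next lemma is a form of the usual argument on canonical bases in the model
theory of difference fields.

\begin{lemma}\label{le:descent}
Let $M$ be an algebraically closed field with $\CC(x)\subseteq M\subseteq\cP$
and $\sigma_q(M)=M$. Then $\cA_q$ and $M$ are linearly disjoint over
$\cA_q\cap M$.
\end{lemma}

\begin{proof}
Let $a_0=\sum_{i=1}^rb_ia_i$, with $a_i\in\cA_q$, $b_i\in M$ and $a_1,\dots,a_r$
linearly independent over $M$. We must show that $b_i\in\cA_q$. The tensor
product $D$ of $r$ copies of $\cP$ over $M$ is a domain, because $M$ is
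algebraically closed. The diagonal action of $\sigma_q$ defines an automorphism
$\sigma$ of $D$, and of its field of fractions. Let $a^{(j)}$ be the copy of
$a\in\cP$ in the $j$-th factor. Then $a_0^{(j)}=\sum_ib_ia_i^{(j)}$ for
$1\leq j\leq r$, and
\[
  \det\bigl(a_i^{(j)}\bigr)_{1\leq i,j\leq r}
  =\sum_\nu\operatorname{sgn}(\nu)\,
   a_{\nu(1)}\otimes\dots\otimes a_{\nu(r)}\neq0,
\]
the sum being over all permutations. By Cramer's rule, the $b_i$ lie in the
field generated over $\CC(x)$ by all the $\sigma^k(a_i^{(j)})$, with
$0\leq i\leq r$ and $k\in\ZZ$. This field is stable under $\sigma$ and has
finite transcendence degree over $\CC(x)$. Hence $b_i\in\cA_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:disjoint}]
Let $E_0=\Alg$, and let $E_i$ be the algebraic closure of
$\cA_{p_1}\cdots\cA_{p_i}$ in $\cP$. These fields are preserved by every
$\sigma_p$. By Lemma~\ref{le:descent}, it is enough to prove that
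$\cA_q\cap E_i=\Alg$ for all $i$. We use induction, the case $i=0$ being clear.

Let $b\in\cA_q\cap E_i$ and $\sigma=\sigma_{p_i}$. The series $b$ is algebraic
over the field obtained by adjoining to $E_{i-1}$ finitely many elements of
$\cA_{p_i}$. Hence the $\sigma^jb$ generate an extension of $E_{i-1}$ of finite
transcendence degree, so that the monomials in them are linearly dependent over
$E_{i-1}$. These monomials belong to $\cA_q$. By the induction hypothesis and
Lemma~\ref{le:descent}, they are linearly dependent over $\Alg$. This means that
$b\in\cA_{p_i}$, and Theorem~\ref{th:main} gives $b\in\Alg$.

For the second statement, number the $q_i$ so that $q_2,\dots,q_r$ are
transcendental, and apply the first one to each $q_i$ and its predecessors.
\end{proof}

\section{Convergence and analytic continuation}

We now allow $q_1$ and $q_2$ to be both algebraic, and prove the following two
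results.

\begin{theorem}\label{th:continuation}
Let $q_1,q_2$ be multiplicatively independent and not both of modulus one, and
let $y\in\CC[[x]]$ belong to $\cA_{q_1}\cap\cA_{q_2}$. Then $y$ converges and
satisfies an equation
\[
  y^r+f_1y^{r-1}+\dots+f_r=0,
\]
where the $f_j$ are meromorphic functions of finite order on $\CC$ whose Laurent
expansions at $0$ belong to $\cA_{q_1}\cap\cA_{q_2}$.
\end{theorem}

\begin{theorem}\label{th:integer}
Let $q_1,q_2$ be multiplicatively independent. If both are algebraic, assume
that some Galois conjugate of one of them has modulus different from one. Then
every $y\in\ZZ[[x]]$ which belongs to $\cA_{q_1}\cap\cA_{q_2}$ is an algebraic
function.
\end{theorem}

The hypothesis on $q_1,q_2$ in Theorem~\ref{th:integer} is the one made in
\cite{ADHW} for linear equations. Under the hypotheses of
Theorem~\ref{th:continuation}, we fix $q\in\Gamma$ with $|q|>1$. The
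homomorphism $\log|\cdot|\colon\Gamma\to\mathbb R$ has either infinite kernel or
dense image. This gives the archimedean counterpart of \eqref{eq:unit}:
\begin{equation}\label{eq:near}
  \text{for every $\varepsilon>0$, infinitely many $\gamma\in\Gamma$ satisfy }
  0\leq\log|\gamma|\leq\varepsilon.
\end{equation}

\subsection{Growth of the coefficients}

We use the majorant series $\sum_{m\geq1}x^m/m^2$. The inequality
$\sum_{i+j=m}(ij)^{-2}\leq8/m^2$, where $i,j\geq1$, applied to each monomial of
a polynomial $G$, gives a constant $C_G$ with the following property. Let
$A\geq1$, and let $w_0,\dots,w_n\in x\CC[[x]]$ be series whose $k$-th
coefficients have modulus at most $A^k/k^2$ for $1\leq k<m$. Then
\begin{equation}\label{eq:majorant}
  \bigl|\Coeff\bigl(x\,G(x,w_0,\dots,w_n);x^m\bigr)\bigr|
  \leq C_G\,\frac{A^{m-1}}{m^2}.
\end{equation}

\begin{lemma}\label{le:small}
If $y=\sum c_mx^m$ is as in Theorem~\ref{th:continuation}, then
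$\log^+|c_m|=o(m^2)$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and take $\gamma\neq1$ as in \eqref{eq:near}. Apply
Lemma~\ref{le:solved} to $q$ and to $\gamma$ with the same $N$. We get two
recurrences for $z$, of orders at most $d$, given by $(\Psi_q,G_q)$ and
$(\Psi_\gamma,G_\gamma)$. For small $\eta>0$ we have $|\Psi_q(q^m)|\geq\eta$ for
all $m\geq1$, because $|q|>1$, and the set
\[
  \mathcal E=\{m\geq1:|\Psi_\gamma(\gamma^m)|<\eta\}
\]
has upper density less than $\varepsilon$. Indeed, $\mathcal E$ is empty for
small $\eta$ if $|\gamma|>1$, while if $|\gamma|=1$ the powers of $\gamma$ are
equidistributed on the unit circle, where $\Psi_\gamma$ has finitely many zeros.

Put $\theta_m=|q|^d$ for $m\in\mathcal E$ and $\theta_m=|\gamma|^d$ otherwise.
Let $B=\max(1,C_{G_q}/\eta,C_{G_\gamma}/\eta)$ and
$B_m=B\,\theta_1\cdots\theta_m$. We claim that $|z_m|\leq B_m^m/m^2$. Assume
this for all indices $k<m$. Use the recurrence for $q$ if $m\in\mathcal E$, and
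the one for $\gamma$ if not. In either case the series $\sigma^jz$ appearing in
it have $k$-th coefficient bounded by $\theta_m^kB_k^k/k^2\leq B_m^k/k^2$ for
$k<m$. By \eqref{eq:majorant}, $|z_m|\leq B\,B_m^{m-1}/m^2$, which proves the
claim. It follows that
\[
  \limsup_{m\to\infty}\frac{\log^+|c_m|}{m^2}
  \leq\limsup_{m\to\infty}\frac{\log B_m}{m}
  \leq d\,\varepsilon\,(1+\log|q|),
\]
and $\varepsilon$ is arbitrary.
\end{proof}

The next lemma involves just one equation.

\begin{lemma}\label{le:gap}
Let $|q|>1$, and let $y=\sum c_mx^m\in\CC[[x]]$ be $q$-algebraic. If
$\log^+|c_m|=o(m^2)$, then $y$ converges.
\end{lemma}

\begin{proof}
We go back to \eqref{eq:taylor} for the minimal equation $P$. This time let $l$
be the order of the non-zero series $P_n[y]$, and take $N>l$. After dividing by
$x^N$ and by a constant, the equation reads
\[
  x^l\sigma^nz=x^{l+1}G[z]+\sum_{j<n}b_j(x)\,\sigma^jz+b(x),
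\]
where $G$ is a polynomial and $b_j,b$ are polynomials of degree at most $l$.
Write $\sigma^nz=\sum u_mx^m$. For $j<n$, the $m$-th coefficient of $\sigma^jz$
has modulus at most $|q|^{-m}|u_m|$. Let $A_m$ be the maximum of $1$ and the
numbers $(k^2|u_k|)^{1/k}$, $1\leq k\leq m$. By hypothesis, $\log A_m=o(m)$.
Taking the coefficient of $x^{m+l}$ and using \eqref{eq:majorant}, we find a
constant $C$ such that
\begin{equation}\label{eq:record}
  m^2|u_m|\leq C\,A_m^{m-1}+C\,|q|^{-m}A_{m+l}^{m+l},\qquad m\geq1.
\end{equation}

Assume that $y$ diverges, so that $A_m\to\infty$. Call $m$ a \emph{record} if
$m^2|u_m|=A_m^m$. Every $m$ with $A_m>A_{m-1}$ is a record, so there are
infinitely many. If $m$ is a large enough record, then $A_m\geq2C$, and
\eqref{eq:record} gives
\[
  \left(\frac{A_{m+l}}{A_m}\right)^m
  \geq\frac{|q|^m}{2C\,A_{m+l}^{\,l}}\geq|q|^{m/2}.
\]
In particular $l\geq1$, and the first index $m'$ with $A_{m'}=A_{m+l}$ is a
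record satisfying $m<m'\leq m+l$ and $A_{m'}\geq|q|^{1/2}A_m$. Iterating, we get
$A_{m+kl}\geq|q|^{k/2}$ for all $k\geq1$. This contradicts $\log A_m=o(m)$.
\end{proof}

\begin{remark}
The hypothesis of Lemma~\ref{le:gap} says that $y$ is $q$-Gevrey of every
positive order. This is the conclusion of \cite[Theorem~4]{CF} for a convergent
equation in the case called (RS-N) there. So, for polynomial equations, the
solutions in that case converge.
\end{remark}

\subsection{Continuation to the plane}

Let $y$ be as in Theorem~\ref{th:continuation}; it converges by
Lemmas~\ref{le:small} and~\ref{le:gap}. Form $F$ with any field $K\subseteq\CC$
containing $q_1$, $q_2$ and the coefficients of $y$.

\begin{proposition}\label{pr:plane}
Every element of a convex subfield $L$ of $F$ extends to a meromorphic function
of finite order on $\CC$.
\end{proposition}

\begin{proof}
Let $\mathcal M_r\subseteq\CC((x))$ be the field of meromorphic functions on the
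disc $D_r=\{|x|<r\}$, so that
$\sigma_\gamma(\mathcal M_r)=\mathcal M_{r/|\gamma|}$. For large $j$ we have
$\sigma_q^{-j}y\in\mathcal M_r$. As in Proposition~\ref{pr:unramified},
\eqref{eq:window} shows that $L\mathcal M_r$ is a finite extension of
$\mathcal M_r$ for every $r$. Let $\Sigma_r$ be the set of points $a\in D_r$
such that this extension ramifies for the valuation $\ord_a$. It has no
accumulation point in $D_r$, since it is contained in the set of poles of the
coefficients, and zeros of the discriminant, of the minimal polynomial of a
primitive element. By extension of the base field,
$\Sigma_r\subseteq\Sigma_{r'}$ for $r<r'$.

Let $a\in D_r$, $a\neq0$. The set $\Sigma_{3r}\cap D_{2r}$ is finite. By
\eqref{eq:near} there is $\gamma\in\Gamma$, with $1\leq|\gamma|\leq2$, such that
neither $\gamma a$ nor $\gamma^{-1}a$ belongs to $\Sigma_{3r}$. Then
\[
  \sigma_\gamma(L)\,\mathcal M_r=\sigma_\gamma(L\mathcal M_{r|\gamma|})
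  \quad\text{and}\quad
  \sigma_\gamma^{-1}(L)\,\mathcal M_r
  =\sigma_\gamma^{-1}(L\mathcal M_{r/|\gamma|})
\]
are unramified at $a$. By convexity, so is $L\mathcal M_r$. Therefore
$\Sigma_r\subseteq\{0\}$.

Let $f\in L$. We have just seen that all the roots of its minimal polynomial
over $\mathcal M_r$ are meromorphic near each point of $D_r\setminus\{0\}$.
Hence $f$ can be continued meromorphically along any path in
$D_r\setminus\{0\}$. The fundamental group of this domain is generated by a
small loop around $0$, along which $f$ is single valued. So $f\in\mathcal M_r$
for all $r$.

It remains to bound Nevanlinna's characteristic $T(r,f)$. Let $n$ be the order
of the minimal equation of $f$ for $q$. If $n=0$, then $f$ is rational.
Otherwise $g=\sigma_q^nf$ satisfies an equation $g^k+h_1g^{k-1}+\dots+h_k=0$,
where the $h_i$ are rational functions of $x,f,\dots,\sigma_q^{n-1}f$. The
standard estimates $T(r,g)\leq\sum T(r,h_i)+O(1)$ and
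$T(r,\sigma_q^jf)=T(|q|^jr,f)+O(1)$ give
\[
  T(|q|r,f)\leq C\,T(r,f)+C\log r
\]
for some $C$ and all large $r$. Thus $T(r,f)$ is bounded by a power of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:continuation}]
Convergence has already been proved. Let $L$ be a convex subfield of $F$, and
let the $f_j$ be the coefficients of the minimal polynomial of $y$ over $L$.
They belong to $F\subseteq\cA_{q_1}\cap\cA_{q_2}$, and
Proposition~\ref{pr:plane} applies to them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:integer}]
By Theorem~\ref{th:main} we may assume that $q_1$ and $q_2$ are algebraic. The
automorphisms of $\CC$ fix $y$ and transform its equations into equations for
the conjugates of the $q_i$. So we may also assume that $q_1$ and $q_2$ are not
both of modulus one. Then $y$ converges by Theorem~\ref{th:continuation}. Having
integer coefficients, it is globally bounded over the number field
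$K=\QQ(q_1,q_2)$, and so are all the elements of the corresponding field $F$.
The elements of a convex subfield $L$ are meromorphic on $\CC$ by
Proposition~\ref{pr:plane}. Lemma~\ref{le:BD}, at the place given by the
inclusion $K\subseteq\CC$, shows that $L=K(x)$. Hence $y$ is algebraic.
\end{proof}

\section{Working example}

Assume that $q$ is not a root of unity and take $P=Y_1-q\,Y_0-Y_0^2$. The
substitution $y=x+xz$ puts $P[y]=0$ in the solved form
\[
  q\,(q^m-1)\,z_m=\Coeff\bigl(x(1+z)^2;x^m\bigr),
\]
so that $\Psi(T)=q(T-1)$. We obtain the Poincar\'e function of the quadratic
polynomial $qY+Y^2$:
\[
  f_q(x)=x+\frac{x^2}{q(q-1)}+\frac{2\,x^3}{q^2(q-1)^2(q+1)}+\cdots.
\]
For $|q|>1$ it is entire, and a comparison of degrees shows that it is not a
polynomial. Hence it is transcendental. By conjugation, this holds for every
transcendental $q$.

Let $q$ be transcendental. As functions of $q$, the coefficients of $f_q$ can
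have poles at $0$ and at the roots of unity. By Proposition~\ref{pr:bounded}, a
second equation would remove all but finitely many of them, and
Theorem~\ref{th:main} says that there is no such equation: if $p$ is
multiplicatively independent from $q$, the functions $f_q(p^jx)$, $j\in\ZZ$, are
algebraically independent over $\CC(x)$. Theorem~\ref{th:disjoint} shows, for
instance, that $f_\pi$, $f_{2\pi}$, $f_{\pi+1}$ and $f_3$ are algebraically
independent over $\CC(x)$.

For $q=2$ we have $f_2=e^x-1$, which is also $3$-algebraic. Take $q_1=2$,
$q_2=3$, $K=\CC$ and $y=\sqrt{2+f_2}=\sqrt{1+e^x}$. This common solution has
infinitely many branch points, so $y$ itself need not be meromorphic in
Theorem~\ref{th:continuation}. The field $L=\CC(x,e^x)$ is convex. Indeed, if
$\gamma=a/b$ in lowest terms, then
$\sigma_\gamma(L)\cdot\sigma_\gamma^{-1}(L)$ contains $e^{ax/b}$ and $e^{bx/a}$.
As $a^2$ and $b^2$ are coprime, it contains $e^{x/(ab)}$, and therefore $e^x$.

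Finally, let $j$ be the modular invariant and let
\[
  y(x)=j\Bigl(i\,\frac{1+x}{1-x}\Bigr),\qquad
  q_1=\frac{3+4i}{5},\qquad q_2=\frac{5+12i}{13}.
\]
In the coordinate $x=(\tau-i)/(\tau+i)$, the maps
$\tau\mapsto(2\tau+1)/(2-\tau)$ and $\tau\mapsto(3\tau+2)/(3-2\tau)$ are the
multiplications by $q_1$ and $q_2$. The modular equations of levels $5$ and $13$
show that $y\in\cA_{q_1}\cap\cA_{q_2}$. The numbers $q_1,q_2$ are
multiplicatively independent and have modulus one, and the unit circle is a
natural boundary for $y$. So the hypothesis on the moduli cannot be removed from
Theorem~\ref{th:continuation}.

\begin{thebibliography}{99}

\bibitem{ADHW} B.~Adamczewski, T.~Dreyfus, C.~Hardouin and M.~Wibmer,
\emph{Algebraic independence and linear difference equations},
arXiv:2010.09266.

\bibitem{BB} J.-P.~B\'ezivin and A.~Boutabaa, \emph{Sur les \'equations
fonctionnelles $p$-adiques aux $q$-diff\'erences}, Collect. Math. \textbf{43}
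(1992), 125--140.

\bibitem{BMZ} E.~Bombieri, D.~Masser and U.~Zannier, \emph{On unlikely
intersections of complex varieties with tori}, Acta Arith. \textbf{133} (2008),
309--323.

\bibitem{CF} J.~Cano and P.~Fortuny Ayuso, \emph{Power series solutions of
non-linear $q$-difference equations and the Newton-Puiseux polygon}, arXiv
(first version, September 2012).

\bibitem{CH} Z.~Chatzidakis and E.~Hrushovski, \emph{An invariant for difference
field extensions}, arXiv:0902.0844.

\bibitem{DV} L.~Di Vizio, \emph{Arithmetic theory of $q$-difference equations.
The $q$-analogue of Grothendieck-Katz's conjecture on $p$-curvatures}, Invent.
Math. \textbf{150} (2002), 517--578.

\bibitem{Dwork} B.~Dwork, \emph{On the rationality of the zeta function of an
algebraic variety}, Amer. J. Math. \textbf{82} (1960), 631--648.

\bibitem{SGA} A.~Grothendieck and M.~Raynaud, \emph{Rev\^etements \'etales et
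groupe fondamental (SGA~1)}, Lecture Notes in Math., vol.~224, Springer, 1971.

\bibitem{Maurin} G.~Maurin, \emph{Courbes alg\'ebriques et \'equations
multiplicatives}, Math. Ann. \textbf{341} (2008), 789--824.

\bibitem{MNS} A.~Medvedev, K.~D.~Nguyen and T.~Scanlon, \emph{Skew-invariant
curves and the algebraic independence of Mahler functions}, arXiv:2203.05083.

\bibitem{Meng} T.~Meng, \emph{Branch points and natural boundaries of Poincar\'e
functions and of solutions of nonlinear functional differential equations},
arXiv:2611.12213.

\bibitem{Pakovich} F.~Pakovich, \emph{On algebraic dependencies between
Poincar\'e functions}, arXiv:2106.05770.

\bibitem{Ramis} J.-P.~Ramis, \emph{About the growth of entire functions
solutions of linear algebraic $q$-difference equations}, Ann. Fac. Sci. Toulouse
Math. (6) \textbf{1} (1992), 53--94.

\bibitem{Ritt} J.~F.~Ritt, \emph{Permutable rational functions}, Trans. Amer.
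Math. Soc. \textbf{25} (1923), 399--448.

\bibitem{SS} R.~Sch\"afke and M.~F.~Singer, \emph{Consistent systems of linear
differential and difference equations}, J. Eur. Math. Soc. \textbf{21} (2019),
2751--2792.

\bibitem{Willis} G.~A.~Willis, \emph{Tidy subgroups for commuting automorphisms
of totally disconnected groups: an analogue of simultaneous triangularisation of
matrices}, New York J. Math. \textbf{10} (2004), 1--35.

\bibitem{Zhang} C.~Zhang, \emph{Sur un th\'eor\`eme du type de Maillet-Malgrange
pour les \'equations $q$-diff\'erences-diff\'erentielles}, Asymptot. Anal.
\textbf{17} (1998), 309--314.

\end{thebibliography}

\end{document}
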